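\documentclass[12pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.25in]{geometry}
\usepackage[parfill]{parskip}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\Inf}{Inf}
\DeclareMathOperator{\chr}{char}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}

\begin{document}

\title[Homological percolation: a short proof]{Homological percolation on a
torus: a short proof through the expected rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Duncan, Kahle, and Schweinhart proved that $i$-dimensional plaquette percolation
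on the $2i$-dimensional torus passes at $p=1/2$ from having no giant cycles to
having giant cycles that span the homology. We give a short, self-contained proof
of their theorem, over every field of characteristic other than two. It rests on
a single differential inequality for the expected rank of the space of giant
cycles.

The same inequality gives a sharp transition in every dimension, both for
plaquettes and for permutohedra.
\end{abstract}

\maketitle

\section{Introduction}

The Harris--Kesten theorem~\cite{Har60,Kes80} places the critical point of bond
percolation on the square lattice at the self-dual value $1/2$. Aizenman, Chayes,
Chayes, Fr\"ohlich, and Russo~\cite{ACCFR83} asked about the corresponding
self-dual models of random $i$-dimensional plaquettes in dimension $2i$.
Bobrowski and Skraba~\cite{BS20,BS22} proposed a notion of percolation that
makes sense for such models on a torus: a cycle of a random subset is
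\emph{giant} if it is nonzero in the homology of the torus.

Duncan, Kahle, and Schweinhart~\cite{DKS} showed that giant cycles of plaquettes
in the middle dimension appear at $p=1/2$. Their proof has three stages. A
duality relation is obtained from a deformation retraction and
Poincar\'e--Lefschetz duality. Next, one giant cycle is promoted to a spanning
set of giant cycles with probability bounded below, by an induction on rank that
uses Harris's inequality and a classification of subspaces by their stabilizers.
Finally, the sharp threshold theorem of Friedgut and Kalai~\cite{FK96} raises
this probability to nearly one. The extensions to the plaquette random-cluster
model~\cite{DS} and to Voronoi percolation~\cite{SS} build on the same scheme.

We show that the promotion step is unnecessary. Instead of following events, we
follow the subspace of giant classes and its expected dimension. Our proof of
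Theorem~\ref{thm:half} uses no correlation inequality and no duality theorem for
manifolds, and it quotes no sharp threshold theorem. The only topological input
is the standard description of the homology of a torus.

\subsection{Main results}

Fix a field $\F$ of coefficients and integers $1\le i\le d-1$ and $N\ge 3$. Let
$\T^d_N$ be the torus $\R^d/(N\Z)^d$, divided into unit cubes. The random complex
$P$ consists of all cells of dimension less than $i$, together with a random set
of $i$-cells, or \emph{plaquettes}, each present independently with probability
$p$. Let $\phi_*:H_i(P)\to H_i(\T^d_N)$ be induced by inclusion. We write $A$ for
the event that $\phi_*\neq 0$ and $S$ for the event that $\phi_*$ is onto.
Throughout,
\[D=\dim H_i(\T^d_N)=\binom{d}{i}\qquad\text{and}\qquad c=\frac{d}{8D}\,.\]

The following is the main theorem of~\cite{DKS}, with explicit rates.

\begin{Theorem}\label{thm:half}
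Let $\chr(\F)\neq 2$ and $d=2i$. Then
\[\begin{cases}
\Prob_p(A)\le \frac{D}{2}\,N^{-c\,(1/2-p)} & p\le \frac12\,,\\[4pt]
\Prob_p(S)\ge 1-\frac{D}{2}\,N^{-c\,(p-1/2)} & p\ge \frac12\,.
\end{cases}\]
In particular, as $N\to\infty$, $\Prob_p(A)\to0$ for $p<1/2$ and
$\Prob_p(S)\to1$ for $p>1/2$.
\end{Theorem}

In other dimensions the argument gives a threshold function.

\begin{Theorem}\label{thm:weak}
Let $\chr(\F)\neq2$. There are numbers $\lambda=\lambda(N,i,d)\in(0,1)$ with
$\lambda(N,i,d)+\lambda(N,d-i,d)=1$ such that
\[\begin{cases}
\Prob_p(A)\le \frac{D}{2}\,N^{-c\,(\lambda-p)} & p\le \lambda\,,\\[4pt]
\Prob_p(S)\ge 1-\frac{D}{2}\,N^{-c\,(p-\lambda)} & p\ge \lambda\,.
\end{cases}\]
If $\lambda'$ is defined by $\Prob_{\lambda'}(A)=1/2$, then
$0\le\lambda-\lambda'\le \log D/(c\log N)$.
\end{Theorem}

The number $\lambda'$ is the threshold function used in~\cite{DKS}, so we recover
the sharpness and duality statements of their Theorem~3. We also treat their
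second model, which is defined in Section~\ref{sec:perm}.

\begin{Theorem}\label{thm:perm}
If $2(d+1)\neq0$ in $\F$, then the conclusions of Theorem~\ref{thm:weak} hold for
permutohedral site percolation. In particular, its threshold for $d=2i$ is $1/2$.
\end{Theorem}

We do not revisit the remaining results of~\cite{DKS}. These are the values of
the thresholds for $i=1$ and $i=d-1$, their separation from $0$ and $1$, their
monotonicity in $i$ and $d$, and the permutohedral limits stated there without a
hypothesis on $\F$.

\subsection{Probabilistic tools}

Let $Y$ be a finite set. Under $\Prob_p$, the random subset $\omega\subseteq Y$
contains each element independently with probability $p$. For a real function $f$
of $\omega$ and $y\in Y$, put
\[\nabla_yf(\omega)=f(\omega\cup\{y\})-f(\omega\setminus\{y\})\,,\qquad
\Inf_y(f)=\Prob_p(\nabla_yf\neq0)\,.\]
If each element is given its own parameter, the expectation of $f$ is affine in
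each parameter. The chain rule therefore gives the Margulis--Russo formula
\begin{equation}\label{eq:russo}
\frac{d}{dp}\,\E_pf=\sum_{y\in Y}\E_p\nabla_yf\,.
\end{equation}

We need one inequality, a version of the theorems of Kahn, Kalai, and
Linial~\cite{KKL88} and Talagrand~\cite{Tal94}. It does not require $f$ to be
monotone.

\begin{Lemma}\label{lemma:influence}
Let $0<p<1$ and $\delta>0$. If $f$ takes values in $\{0,1\}$ and
$\Inf_y(f)\le\delta$ for every $y$, then
\[\Var_p(f)\,\log(1/\delta)\le 2\sum_{y\in Y}\Inf_y(f)\,.\]
\end{Lemma}

A full proof is included in Section~\ref{sec:influence}. It follows the method of
Falik and Samorodnitsky~\cite{FS07} and Rossignol~\cite{Ros06}.

\subsection{Definitions and notation}

Let $C_k$ be the space of cellular $k$-chains of $\T^d_N$, with cycles $Z_k$ and
boundaries $B_k$. For a set $\omega$ of $i$-cells, let $C(\omega)\subseteq C_i$
be its span, and put
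\[U(\omega)=\big(Z_i\cap C(\omega)\big)+B_i\,,\qquad
V(\omega)=U(\omega)/B_i\subseteq H_i(\T^d_N)\,.\]
If $\omega$ is the set of plaquettes of $P$, then $V(\omega)=\im\phi_*$. Thus
$A=\{V\neq0\}$ and $S=\{V=H_i(\T^d_N)\}$. The normalized expected rank is
\[r_i(p)=\frac1D\,\E_p\dim V\,.\]

\subsection{Proof sketch}

Linear algebra shows that $r_i(1/2)=1/2$ when $d=2i$
(Section~\ref{sec:top}). Adding a plaquette can change $V$ only by raising its
dimension, so $r_i'$ controls the influences of all the events $\{V=W\}$ at once.
By Lemma~\ref{lemma:influence}, either $r_i'$ is large or $V$ is nearly
deterministic. But a subspace that occurs with probability greater than $1/2$ is
fixed by every symmetry of the torus, and so it is zero or the whole homology
group. Quantitatively,
\[r_i'\ge c\,\log N\cdot\min(r_i,1-r_i)\]
(Section~\ref{sec:surj}). Integrating from $p=1/2$ gives both halves of
Theorem~\ref{thm:half} (Section~\ref{sec:half}).

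The step we believe to be new is the summation over subspaces in
Proposition~\ref{prop:main}. The other ingredients have precedents. Combining
\eqref{eq:russo} with an influence inequality goes back to Russo~\cite{Rus82},
and for $D=1$ our proposition is the theorem of Friedgut and Kalai. A different
non-Boolean extension of that theorem is due to Kalai and Mossel~\cite{KM}.
Bollob\'as and Riordan~\cite{BR06} applied it on a torus to prove the
Harris--Kesten theorem, and Kudekar et al.~\cite{KKMPSU17} located a sharp
threshold for linear codes by a dimension count. The idea that irreducibility
forces all giant cycles to appear together comes from~\cite{DKS}.

\section{Topological Results}\label{sec:top}

Both lemmas of this section appear in~\cite{DKS}. We prove the first by an
orthogonal complement computation, familiar in coding theory from the cleaning
lemma of Bravyi and Terhal~\cite{BT09}; see Kalachev and Sadov~\cite{KS} for a
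version for chain complexes.

For $x\in(\Z/N\Z)^d$ and $I\subseteq\{1,\ldots,d\}$, let $(x,I)$ denote the cell
$x+\sum_{j\in I}[0,1]e_j$. The dual of a set $\omega$ of $i$-cells is the set of
$(d-i)$-cells
\[\omega^\bullet=\{(-x,I^c):|I|=i,\ (x,I)\notin\omega\}\,.\]
This is the usual dual system, carried back onto $\T^d_N$ by a point reflection.
If $\omega$ has law $\Prob_p$, then $\omega^\bullet$ has law $\Prob_{1-p}$.

\begin{Lemma}\label{lemma:duality}
Over any field, $\dim V(\omega)+\dim V(\omega^\bullet)=D$. Consequently
\[r_i(p)+r_{d-i}(1-p)=1\,.\]
\end{Lemma}

\begin{proof}
Give chains the nondegenerate bilinear form for which the cells are orthonormal.
With $s(j,I)=(-1)^{|\{k\in I\,:\,k<j\}|}$, the boundary map and its transpose are
\begin{align*}
\partial(x,I)&=\sum_{j\in I}s(j,I)
 \big[(x+e_j,I\setminus\{j\})-(x,I\setminus\{j\})\big]\,,\\
\partial^{\top}(x,I)&=\sum_{j\notin I}s(j,I)
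 \big[(x-e_j,I\cup\{j\})-(x,I\cup\{j\})\big]\,.
\end{align*}
Define a linear bijection by $\star(x,I)=(-1)^{\sum_{k\in I}(k-1)}(-x,I^c)$.
Since $(-1)^{j-1}s(j,I)=s(j,I^c)$, the two formulas give
$\star\,\partial^{\top}=\partial\,\star$. In $C_i$ we have
$Z_i^\perp=\im\partial^\top$ and $B_i^\perp=\ker\partial^\top$, so
\[\star Z_i^\perp=B_{d-i}\,,\qquad \star B_i^\perp=Z_{d-i}\,,\qquad
\star C(\omega)^\perp=C(\omega^\bullet)\,.\]
Because $Z_i^\perp\subseteq B_i^\perp$,
\[U(\omega)^\perp=\big(Z_i^\perp+C(\omega)^\perp\big)\cap B_i^\perp
=Z_i^\perp+\big(C(\omega)^\perp\cap B_i^\perp\big)\,.\]
Applying $\star$ gives $\star U(\omega)^\perp=U(\omega^\bullet)$. Hence
\[\dim V(\omega^\bullet)=\dim U(\omega)^\perp-\dim Z_i^\perp
=\dim Z_i-\dim U(\omega)=D-\dim V(\omega)\,.\qedhere\]
\end{proof}

Let $G$ be the group of symmetries of $\T^d_N$ generated by lattice translations,
coordinate permutations, and the reflections $\rho_j:x_j\mapsto-x_j$. It acts
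transitively on the $i$-cells. Each $\gamma\in G$ carries the complex with
plaquettes $\omega$ onto the complex with plaquettes $\gamma\omega$, so
$V(\gamma\omega)=\gamma V(\omega)$.

\begin{Lemma}\label{lemma:irreducible}
If $\chr(\F)\neq2$, then $G$ acts irreducibly on $H_i(\T^d_N)$.
\end{Lemma}

\begin{proof}
We argue as in~\cite{DKS}. By the K\"unneth formula~\cite[Section 3.B]{Hat02},
the classes $t_I$ of the coordinate subtori with $|I|=i$ form a basis. The
reflection $\rho_j$ negates $t_I$ if $j\in I$ and fixes it otherwise. Suppose an
invariant subspace contains $w=\sum_Jw_Jt_J$ with $w_I\neq0$. Then it contains
$\prod_{j\in I}(1-\rho_j)\,w=2^iw_It_I$, and hence $t_I$. Permuting the
coordinates shows that it contains every $t_J$.
\end{proof}

\section{Surjectivity}\label{sec:surj}

\subsection{The differential inequality}

The next proposition involves no topology.

\begin{Proposition}\label{prop:main}
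Let a group $G$ act transitively on a set $Y$ of size $n$, and irreducibly on a
vector space $H$ of dimension $D$. Suppose that $V$ assigns a subspace of $H$ to
each $\omega\subseteq Y$, that $V$ is increasing, and that
$V(\gamma\omega)=\gamma V(\omega)$ for all $\gamma\in G$. Then
$r(p)=\E_p\dim V/D$ satisfies
\[r'(p)\ge\frac{\log n}{8D}\,\min\big(r(p),1-r(p)\big)\,,\qquad 0<p<1\,.\]
\end{Proposition}

\begin{proof}
Fix $p$. By transitivity,
$b=\Prob_p\big(V(\omega\cup\{y\})\neq V(\omega\setminus\{y\})\big)$ does not
depend on $y$. A strictly larger subspace has a larger dimension, so
\eqref{eq:russo} gives
\[Dr'\ge nb\,.\]
If $b>n^{-1/2}$, then $Dr'\ge\sqrt n\ge\log n$ and we are done. Assume that
$b\le n^{-1/2}$.

For each of the finitely many values $W$ of $V$, let $f_W$ be the indicator of
$\{V=W\}$. Whenever $V$ changes, exactly two of these indicators change. Thus
$\Inf_y(f_W)\le b$ and $\sum_W\Inf_y(f_W)=2b$. Apply
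Lemma~\ref{lemma:influence} to each $f_W$ with $\delta=n^{-1/2}$, and add:
\begin{equation}\label{eq:sum}
\frac{\log n}{2}\,\sum_W\Prob_p(V=W)\,\Prob_p(V\neq W)\le 4nb\le 4Dr'\,.
\end{equation}

It remains to see that $\Prob_p(V\neq W)\ge\min(r,1-r)$ for every $W$, since the
sum in \eqref{eq:sum} is then at least $\min(r,1-r)$. As $0\le\dim V\le D$, we
have $\Prob_p(V\neq0)\ge r$ and $\Prob_p(V\neq H)\ge1-r$. For any other $W$,
irreducibility provides $\gamma\in G$ with $\gamma W\neq W$. The events
$\{V=W\}$ and $\{V=\gamma W\}$ are disjoint and equally likely, so
$\Prob_p(V\neq W)\ge1/2$.
\end{proof}

\begin{Corollary}\label{cor:sharp}
In the same setting, suppose that $r(\lambda)=1/2$. Then
\[\begin{cases}
\Prob_p(V\neq0)\le\frac D2\,n^{-(\lambda-p)/(8D)} & p\le\lambda\,,\\[4pt]
\Prob_p(V\neq H)\le\frac D2\,n^{-(p-\lambda)/(8D)} & p\ge\lambda\,.
\end{cases}\]
\end{Corollary}

\begin{proof}
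Let $\kappa=\log n/(8D)$. Since $r$ is nondecreasing, the proposition gives
$r'\ge\kappa r$ below $\lambda$ and $(1-r)'\le-\kappa(1-r)$ above $\lambda$.
Hence $r(p)\le\frac12e^{-\kappa(\lambda-p)}$ in the first range and
$1-r(p)\le\frac12e^{-\kappa(p-\lambda)}$ in the second. By Markov's inequality,
$\Prob_p(V\neq0)\le Dr(p)$ and $\Prob_p(V\neq H)\le D(1-r(p))$.
\end{proof}

\subsection{The influence inequality}\label{sec:influence}

\begin{proof}[Proof of Lemma~\ref{lemma:influence}]
Take $Y=\{1,\ldots,n\}$, and let $\omega_k$ be the indicator of $k\in\omega$. We
drop $p$ from the notation and write $\E_k$ for conditional expectation given
$\omega_1,\ldots,\omega_k$. For $h\ge0$, let
$\Ent(h)=\E(h\log h)-\E h\log\E h$, where $0\log0=0$.

We first prove the logarithmic Sobolev inequality, which goes back to
Gross~\cite{Gro75}: for every real function $g$,
\begin{equation}\label{eq:lsi}
\Ent(g^2)\le\sum_j\E(\nabla_jg)^2\,.
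\end{equation}
Suppose $n=1$, and that $g$ takes the values $s$ and $t$, not both zero, with
probabilities $p$ and $q=1-p$. Using $\log x\le x-1$, and then
$ps^2+qt^2-pq(s+t)^2=(ps-qt)^2\ge0$, we get
\[\Ent(g^2)\le\frac{\Var(g^2)}{\E g^2}
=\frac{pq\,(s+t)^2(s-t)^2}{ps^2+qt^2}\le(s-t)^2\,.\]
For general $n$, put $h_j=\E_j(g^2)$. The case $n=1$, applied in the variable
$\omega_j$, and then the triangle inequality in $L^2$ of the later variables give
\[\E(h_j\log h_j)-\E(h_{j-1}\log h_{j-1})
\le\E\big(\nabla_j\sqrt{h_j}\big)^2\le\E(\nabla_jg)^2\,.\]
Summing over $j$ proves \eqref{eq:lsi}.

Next, suppose that $a=\E g^2>0$. The bound $\log x\ge1-1/x$ at
$x=|g|\sqrt{\delta/a}$ gives $g^2\log(\delta g^2/a)\ge2g^2-2|g|\sqrt{a/\delta}$.
Taking expectations,
\[\Ent(g^2)+a\log\delta\ge2a-2\sqrt{a/\delta}\;\E|g|\ge-(\E|g|)^2/\delta\,.\]
Together with \eqref{eq:lsi}, this shows that every $g$ satisfies
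\begin{equation}\label{eq:small}
\E g^2\,\log(1/\delta)\le\sum_j\E(\nabla_jg)^2+(\E|g|)^2/\delta\,.
\end{equation}

We apply this to the martingale differences $g_k=\E_kf-\E_{k-1}f$, which have
three properties.
\begin{itemize}
\item They are orthogonal, so $\sum_k\E g_k^2=\Var(f)$.
\item Since $g_k=(\omega_k-p)\,\E_k\nabla_kf$, we have $\E|g_k|\le\Inf_k(f)$.
Thus $(\E|g_k|)^2/\delta\le\Inf_k(f)$.
\item The function $\nabla_jg_k$ equals $0$ for $k<j$, equals $\E_j\nabla_jf$ for
$k=j$, and equals $(\E_k-\E_{k-1})\nabla_jf$ for $k>j$. For fixed $j$ these
functions are orthogonal and add up to $\nabla_jf$. Thus
$\sum_k\E(\nabla_jg_k)^2=\E(\nabla_jf)^2=\Inf_j(f)$.
\end{itemize}
Summing \eqref{eq:small} over $g=g_1,\ldots,g_n$ proves the lemma.
\end{proof}

\section{The Case $d=2i$}\label{sec:half}

\begin{proof}[Proof of Theorem~\ref{thm:half}]
The $i$-cells form a set $Y$ of size $n=DN^d\ge N^d$ on which $G$ acts
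transitively. The subspace $V$ is increasing and equivariant, and $G$ acts
irreducibly on $H_i(\T^d_N)$ by Lemma~\ref{lemma:irreducible}. Since $d-i=i$,
Lemma~\ref{lemma:duality} gives $r_i(1/2)=1/2$. Now apply
Corollary~\ref{cor:sharp} with $\lambda=1/2$.
\end{proof}

\section{Sharpness and Duality}

\begin{proof}[Proof of Theorem~\ref{thm:weak}]
Both $r_i(p)$ and $\Prob_p(A)$ are nondecreasing polynomials that vanish at $0$
and equal $1$ at $1$, so they are strictly increasing on $[0,1]$. Let
$\lambda(N,i,d)$ be the solution of $r_i(\lambda)=1/2$. The two estimates follow
from Corollary~\ref{cor:sharp} as above, and Lemma~\ref{lemma:duality} gives
$\lambda(N,d-i,d)=1-\lambda(N,i,d)$.

Since $\Prob_\lambda(A)\ge r_i(\lambda)=1/2$, we have $\lambda'\le\lambda$. The
first estimate at $p=\lambda'$ reads $1\le DN^{-c(\lambda-\lambda')}$, which is
the last claim.
\end{proof}

\section{Permutohedral Site Percolation}\label{sec:perm}

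Let $E\subset\R^{d+1}$ be the hyperplane of vectors with coordinate sum zero, let
$\mathcal A_d=E\cap\Z^{d+1}$, and let $\mathcal A_d^*\subset E$ be the dual
lattice. The Voronoi cells of $\mathcal A_d^*$ tile the torus
$\mathbf T=E/N\mathcal A_d^*$ by $N^d$ closed permutohedra. For a set $\omega$ of
tiles, let $V_i(\omega)$ be the image in $H_i(\mathbf T)$ of the $i$-th homology
of their union. Each tile is chosen independently with probability $p$, and the
events $A$ and $S$ are defined from $V_i$ as before.

For this model we quote the duality relation.

\begin{Lemma}[Bobrowski and Skraba {\cite[Lemma 3.1]{BS20}}]\label{lemma:BS}
For every set $\omega$ of tiles,
$\dim V_i(\omega)+\dim V_{d-i}(\omega^c)=D$.
\end{Lemma}

The next statement is classical (see Peel~\cite{Pee71}), and we include a direct
proof.

\begin{Lemma}\label{lemma:hook}
If $2(d+1)\neq0$ in $\F$, then the permutations of the $d+1$ coordinates act
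irreducibly on $H_i(\mathbf T)$.
\end{Lemma}

\begin{proof}
Equivariantly, $H_i(\mathbf T)\cong\bigwedge^iL$ with
$L=\mathcal A_d^*\otimes\F$. As $\mathcal A_d$ has index $d+1$ in
$\mathcal A_d^*$, the vectors $u_a=e_a-e_{d+1}$, $1\le a\le d$, form a basis of
$L$. Their Gram determinant is $d+1$, so the dot product gives a nondegenerate
symmetric form on $L$.

For $u,v\in L$, extend the map
$x\mapsto\langle x,u\rangle v+\langle x,v\rangle u$ to an operator $T_{u,v}$ on
$\bigwedge^iL$ by the Leibniz rule. The transposition of coordinates $a$ and $b$
acts on $L$ by $x\mapsto x-\langle x,\alpha\rangle\alpha$, where
$\alpha=e_a-e_b$. Since $\alpha\wedge\alpha=0$, it acts on $\bigwedge^iL$ as
$1-\frac12T_{\alpha,\alpha}$. An invariant subspace $W$ is therefore preserved by
$T_{\alpha,\alpha}$ for $\alpha=u_a$ and for $\alpha=u_a-u_b$. By polarization it
is preserved by every $T_{u,v}$.

Choose an orthogonal basis $z_1,\ldots,z_d$ of $L$, and let $z_I$, $|I|=i$, be
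the corresponding basis of $\bigwedge^iL$. The operator
$\prod_{a\in I}T_{z_a,z_a}$ is a nonzero multiple of the coordinate projection
onto $z_I$. So if $W\neq0$, then $W$ contains some $z_I$. For $a\in I$ and
$b\notin I$, the vector $T_{z_a,z_b}z_I$ is a nonzero multiple of
$z_{(I\setminus\{a\})\cup\{b\}}$. Hence $W$ contains the whole basis.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:perm}]
The group generated by lattice translations and coordinate permutations acts
transitively on the $n=N^d$ tiles, and $V_i$ is increasing and equivariant. The
proof of Theorem~\ref{thm:weak} applies with Lemmas~\ref{lemma:BS}
and~\ref{lemma:hook} in place of Lemmas~\ref{lemma:duality}
and~\ref{lemma:irreducible}. For $d=2i$, the duality relation forces
$\lambda=1/2$.
\end{proof}

\section{Future directions}

Two questions from~\cite{DKS} are not settled by this argument.

\begin{itemize}
\item Does Theorem~\ref{thm:half} hold in characteristic two? The estimate
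\eqref{eq:sum} remains valid there, so the only obstacle is that $V$ might
concentrate on a proper nonzero invariant subspace over an interval of values of
$p$.
\item Does $\lambda(N,i,d)$ converge as $N\to\infty$ for all $i$ and $d$?
Proposition~\ref{prop:main} concerns one torus at a time and does not compare
different sizes.
\end{itemize}

\end{document}
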